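\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\def\qed{\hfill$\square$}

\title{Memoryless Rendezvous of Underactuated Rigid Bodies with Limited Sensing Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the rendezvous problem for thrust-propelled rigid bodies that sense one another only within a fixed distance. Each robot measures, in its own frame, its angular velocity and the relative positions and velocities of the robots currently in range. It uses no controller state, identifiers, communication or attitude information. We give an explicit static feedback under which, from every initial state with a connected sensor graph, no link is ever lost and all relative positions and velocities converge to zero exponentially. The only gain depends only on the number of robots. For double integrators, one law works for every number of robots. A variant with nonnegative thrust achieves practical rendezvous, and bounded, locally Lipschitz feedback suffices on any compact set of connected initial states.
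\end{abstract}

\section{Introduction}\label{sec:intro}

Take $n\ge2$ flying robots, each with three control torques and a single thrust along a body-fixed axis. A rate gyroscope gives each robot its angular velocity. An omnidirectional camera gives it the relative positions and velocities of the robots within a certain distance, in its own frame. The task is to bring the whole group together using these measurements alone.

Roza, Maggiore and Scardovi~\cite{RMS} introduced this problem. Under the assumption that each robot senses a \emph{fixed} set of neighbors, they found a static feedback that drives the group to an arbitrarily small neighborhood of rendezvous. They pointed out that the assumption is unrealistic, and described the problem with distance-dependent neighbors as open even for double integrators. This paper solves the distance-dependent problem for the full rigid-body model, and with exact rather than practical convergence.

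There are two difficulties. First, a link about to break must be saved by an arbitrarily large force, while a link that has just been created sits at the same distance and must not cause a singularity. A memoryless robot has no record of which is which. Second, the large force may be needed in a direction in which the robot cannot push. The usual remedy is to turn the thrust axis so that it tracks the desired force. But the rate of change of that force is unbounded, and depends on neighbors' accelerations, which are not measured.

Our controller has two loops, one for each difficulty. The outer loop is a pairwise force that is singular for separating pairs at the limit of the range and vanishes for entering pairs. The inner loop does not track this force. It uses the angular velocity to encode the difference between the robot's velocity and that of an ideal double integrator driven by the force. The encoding maps all of $\R^3$ into a small ball. As a result, each robot is \emph{exactly} a double integrator up to a small velocity offset, however large or irregular the force is.

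The main result is Theorem~\ref{thm:main}. Theorems~\ref{thm:di}--\ref{thm:bounded} treat double integrators, nonnegative thrust and bounded inputs.

\subsection{Related work}

For robots that control their velocities or displacements directly, rendezvous with limited range is classical. The circumcentre algorithm of Ando et al.~\cite{Ando} is memoryless and preserves links; see also~\cite{LMA} and, in continuous time,~\cite{LFM}. Ji and Egerstedt~\cite{JE} use edge potentials that blow up at the sensing range, and admit new edges with hysteresis to avoid the singularity. The area is surveyed in~\cite{ZEP}.

For fully actuated second-order agents, connectivity-preserving flocking and rendezvous were obtained in~\cite{ZJP,SWC,DH,YCS}, among others. These designs also use potentials. They keep a list of active edges, which is either fixed at the initial time or updated with hysteresis, so the input is not a function of the current measurements. When the potential is bounded, it is tuned to the initial data. That bounded inputs cannot preserve links from all initial states is observed in~\cite{YCS}.

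Coordination laws for thrust-propelled vehicles such as~\cite{AT,Lee} use attitude measurements and communication, on a fixed graph. Restrepo et al.~\cite{RLSM} combine barrier functions with backstepping to obtain rendezvous of such vehicles under connectivity constraints. Their controller is built on a prescribed edge set and uses inertial attitude and velocity information. Static feedbacks using body-frame measurements only were found in~\cite{RMS} for rigid bodies and in~\cite{RMSuni} for kinematic unicycles, both for fixed digraphs. We know of no earlier solution with these measurements and distance-dependent neighbors.

Several of our tools have precedents. The two-loop structure follows~\cite{RMS}. Singular velocity coupling is used in Cucker--Smale models to prevent collisions~\cite{CCMP}. Confining an error to a ball by gains that blow up at its boundary is the idea of funnel control~\cite{IRS}. Making a system fully actuated modulo a small offset is the idea of the transverse function approach~\cite{MS}, where the offset is generated by a dynamic extension. Here it is a static function of the gyroscope reading. Lemma~\ref{lem:analytic} is a non-Zeno property of a known kind~\cite{Sus,PS}, and we include a proof for completeness.

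\subsection{Organization of the paper}

Sections~\ref{sec:prelim} and~\ref{sec:model} fix the notation and the model, and Section~\ref{sec:problem} states the problem. Section~\ref{sec:solution} gives the controller and the theorems. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof} and the others in Section~\ref{sec:others}. Section~\ref{sec:conclusion} discusses what remains open. Three lemmas are proved in the appendix.

\section{Preliminaries and notation}\label{sec:prelim}

The standard basis of $\R^3$ is $e_1,e_2,e_3$, and the components of $\eta\in\R^3$ are $\eta_x,\eta_y,\eta_z$. The matrix $w^\times$ satisfies $w^\times\eta=w\times\eta$. The open unit ball of $\R^3$ is $\B$. We write $r_+=\max\{r,0\}$, componentwise for vectors, and $D\Psi$ for the Jacobian of a map $\Psi$.

For vectors $w_1,\dots,w_n$ we put $w_{ij}=w_j-w_i$. If $H$ is a graph on $\{1,\dots,n\}$, then $\sum_H$ is the sum over its edges $\{i,j\}$, $i<j$. If $H$ is connected, any two nodes are joined by a path with at most $n-1$ edges, so Cauchy--Schwarz gives
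\begin{equation}\label{eq:poincare}
\frac1n\sum_{i<j}\|w_{ij}\|^2\le\frac{n^2}{2}\sum_H\|w_{ij}\|^2 .
\end{equation}

A \emph{solution} of a differential equation is a continuously differentiable curve that satisfies it at every time. A solution is \emph{complete} if it is defined on $[0,\infty)$.

\section{Modeling}\label{sec:model}

We use the model of~\cite{RMS}. Robot $i$ has mass $m_i>0$, inertia matrix $J_i=J_i^\top>0$, position $x_i$, velocity $v_i$ and attitude $R_i\in\mathsf{SO}(3)$. For an inertial vector $w$, its expression in the frame of robot $i$ is $w^i=R_i^\top w$. In particular, $\omega_i^i$ is the angular velocity in the body frame. With gravity $g$, thrust $u_i\in\R$ and torque $\tau_i\in\R^3$,
\begin{equation}\label{eq:model}
\begin{aligned}
\dot x_i&=v_i, & m_i\dot v_i&=-u_iR_ie_3+m_ig,\\
\dot R_i&=R_i(\omega_i^i)^\times, & J_i\dot\omega_i^i&=\tau_i-\omega_i^i\times J_i\omega_i^i .
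\end{aligned}
\end{equation}
The collective state is $\chi=(x_i,v_i,R_i,\omega_i^i)_{i=1}^n$.

\section{Rendezvous Control Problem}\label{sec:problem}

We take the sensing range as the unit of length. The neighbors of robot $i$ are
\[
\cN_i(\chi)=\{j\ne i:\|x_{ij}\|<1\}.
\]
They define the undirected, state-dependent \emph{sensor graph} $\cG(\chi)$, whose edges we also call links. Let $\cC$ be the open set of states with $\cG(\chi)$ connected. It places no restriction on velocities, attitudes or angular velocities. The \emph{rendezvous manifold} is
\[
\Gamma=\{\chi:\ x_{ij}=v_{ij}=0\ \text{for all } i,j\}.
\]

\begin{definition}
A feedback $(u_i,\tau_i)$ is \emph{memoryless, local and distributed} if it is a function of $\omega_i^i$ and of the unordered list of the pairs $(x_{ij}^i,v_{ij}^i)$, $j\in\cN_i(\chi)$. It may depend on the robot's own $m_i$ and $J_i$. \hfill$\triangle$
\end{definition}

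\noindent\emph{Limited-Range Rendezvous Problem:} Find memoryless, local and distributed feedbacks such that a solution exists from every state in $\cC$, and every maximal solution starting in $\cC$ is complete, loses no link, and converges to a stable subset of $\Gamma$. \hfill$\triangle$

\begin{remark}\label{rem:necessary}
Some assumption on the initial graph is needed. Identical robots that start out of range of each other, with equal velocities, attitudes and angular velocities, can move as translates of one another forever.

Also, no solution of the problem is locally bounded on the whole state space. Take a state in which robots $1$ and $2$ are at distance $1$ and separate at unit speed, and all other robots coincide with robot $1$. If the feedback were bounded near this state, then for small $\varepsilon$ the solutions starting at distance $1-\varepsilon$ would lose the link within time $2\varepsilon$. The singularity in the feedback below is therefore unavoidable.
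\end{remark}

\section{Solution of the Rendezvous Control Problem}\label{sec:solution}

\emph{Outer loop.} Let $h=1-\|x\|^2$. For $\|x\|<1$ define
\begin{equation}\label{eq:F}
\begin{aligned}
T(x,v)&=\Big(1+\frac{\|v\|^2}{h}+\frac{x\cdot v}{h^2}\Big)_+,\\
F(x,v)&=T(x,v)\,(x+v),
\end{aligned}
\end{equation}
and let $F=0$ for $\|x\|\ge1$. The reference acceleration of robot $i$ is
\begin{equation}\label{eq:f}
f_i=\sum_{j\in\cN_i(\chi)}F(x_{ij},v_{ij}).
\end{equation}
Since $F$ commutes with rotations, $f_i^i=\sum_jF(x_{ij}^i,v_{ij}^i)$, which robot $i$ can compute.

\emph{Inner loop.} For $\eta\in\B$ put $\rho=1-\|\eta\|^2$ and $\xi=\eta/\rho^2$. Define
\begin{equation}\label{eq:designI}
\Psi(\eta)=e_1+e_3+\xi+e_3\times\xi,\qquad \mu(\eta)=\eta_z/\rho,
\end{equation}
and
\begin{equation}\label{eq:X}
X(\eta)=\eta\times\Psi(\eta)-\mu(\eta)e_3 .
\end{equation}
The map $\eta\mapsto\xi$ is an analytic diffeomorphism from $\B$ onto $\R^3$, and $\xi\mapsto\xi+e_3\times\xi$ is a linear isomorphism. So $\Psi:\B\to\R^3$ is an analytic diffeomorphism. Given a gain $k>0$, the feedback is
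\begin{equation}\label{eq:feedback}
\begin{aligned}
\eta_i&=\Psi^{-1}(\omega_i^i/k^2),\\
u_i&=k\,m_i\,\mu(\eta_i),\\
\tau_i&=\omega_i^i\times J_i\omega_i^i+k^3J_i\,D\Psi(\eta_i)\big(kX(\eta_i)-f_i^i\big).
\end{aligned}
\end{equation}
It is memoryless, local and distributed. Let $\omega^\star=k^2(e_1+e_3)$ and
\[
E(\chi)^2=\sum_{i<j}\big(\|x_{ij}\|^2+\|v_{ij}\|^2\big)+\sum_i\|\omega_i^i-\omega^\star\|^2 .
\]

\begin{theorem}\label{thm:main}
For each $n\ge2$ there is $k^\star$, depending only on $n$, such that for all $k\ge k^\star$ the feedback \eqref{eq:F}--\eqref{eq:feedback} solves the limited-range rendezvous problem for~\eqref{eq:model}. More precisely, a solution exists from every state in $\cC$, and every maximal solution starting in $\cC$ has the following properties.
\begin{enumerate}
\item[(i)] It is complete, and the inputs are continuous and bounded along it.
\item[(ii)] If $\|x_{ij}(t_0)\|<1$, then $\|x_{ij}(t)\|<1$ for all $t\ge t_0$.
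\item[(iii)] $E(\chi(t))\to0$ exponentially.
\end{enumerate}
Moreover, the subset $\{E=0\}$ of $\Gamma$ is exponentially stable.
\end{theorem}

The outer loop alone settles the problem for double integrators, with nothing to tune.

\begin{theorem}\label{thm:di}
Let $n\ge2$ be arbitrary, and consider $\dot x_i=v_i$, $\dot v_i=f_i$, with $f_i$ given by \eqref{eq:F}--\eqref{eq:f}. From every state with a connected sensor graph a solution exists. Every maximal solution from such a state is complete and loses no link, and $x_{ij},v_{ij}\to0$ exponentially. The set $\{x_{ij}=v_{ij}=0\ \forall i,j\}$ is exponentially stable.
\end{theorem}

As in~\cite{RMS}, the thrust in Theorem~\ref{thm:main} takes both signs. For vehicles that can only push, replace~\eqref{eq:designI} by
\begin{equation}\label{eq:designII}
\begin{aligned}
\Psi(\eta)&=\xi+e_1\times\xi+\tfrac12\big(\sqrt{1+\|\xi\|^2}-1\big)e_2,\\
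\mu(\eta)&=(\eta_z)_+/\rho .
\end{aligned}
\end{equation}
Here $\|\xi+e_1\times\xi\|\ge\|\xi\|$ and the last term of $\Psi$ is $\frac12$-Lipschitz in $\xi$. So $\Psi$ is again an analytic diffeomorphism from $\B$ onto $\R^3$.

\begin{theorem}\label{thm:positive}
For each $n\ge2$ there are $k^\star$ and $C_1$ such that the following holds with~\eqref{eq:designII} in place of~\eqref{eq:designI}, for all $k\ge k^\star$. The thrusts are nonnegative, and a solution exists from every state in $\cC$. Every maximal solution starting in $\cC$ satisfies (i) and (ii) of Theorem~\ref{thm:main} and, for all large $t$,
\begin{equation}\label{eq:practical}
\sum_{i<j}\big(\|x_{ij}\|^2+\|v_{ij}\|^2\big)\le C_1/k^2 .
\end{equation}
\end{theorem}

Finally, the singularity can be removed on compact sets. For $M>0$ let
\[
\sigma_M(h)=\min\{1,(Mh-1)_+\},\qquad F_M=\sigma_M(h)F .
\]
The function $F_M$ vanishes for $h\le1/M$ and is locally Lipschitz on $\R^6$.

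\begin{theorem}\label{thm:bounded}
Let $k$ be as in Theorem~\ref{thm:main} and let $K\subset\cC$ be compact. For all large $M$, the feedback with $F_M$ in place of $F$ is locally Lipschitz in $\chi$, and every solution starting in $K$ is complete, stays in $\cC$, and satisfies $E\to0$ exponentially. The inputs are bounded uniformly over these solutions. Hence they can be saturated without changing these solutions, which gives a bounded, locally Lipschitz feedback.
\end{theorem}

\subsection*{Explanation of the controller}

Near rendezvous $T\approx1$, and~\eqref{eq:f} is the usual consensus law for double integrators. In general $x\cdot v=-\dot h/2$, so the term $x\cdot v/h^2$ is half the time derivative of $1/h$. For a separating pair it acts as a damper that would deliver an infinite impulse before the link broke. For a pair that has just come into range it is large and negative, so $T=0$. The sign of the radial velocity thus does the job of hysteresis. The term $\|v\|^2/h$ keeps the coupling active for pairs that move almost tangentially near the limit of the range.

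In the inner loop, $\delta_i=R_i\eta_i/k$ is the amount by which $v_i$ differs from the velocity of an ideal double integrator driven by $f_i$. The torque is chosen so that the angular velocity is at all times the code word $k^2\Psi(\eta_i)$ for this offset. The thrust removes the component of the offset along the thrust axis, and the rotation turns the other components onto that axis. When $\eta_i$ nears the unit sphere the rotation rate grows like $\rho^{-2}$, fast enough to keep $\eta_i$ inside for any bounded $f_i$. When $\eta_i$ is small, the robot spins about an axis oblique to its thrust, so the thrust axis sweeps out three independent directions.

\subsection*{Features of the controller}

(i) The gain does not depend on the initial state, masses, inertias or gravity. An upper bound $N$ on $n$ suffices, since one can take the largest $k^\star$ over $n\le N$.

(ii) In Theorem~\ref{thm:main} the thrusts tend to zero but the robots keep spinning, at the rate $\sqrt2k^2$. The theorem holds in any unit of time, so this rate can be made as small as desired, at the price of slower convergence.

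(iii) The closed loop is locally Lipschitz except where some pair has $\|x_{ij}\|=1$ and $x_{ij}\cdot v_{ij}\ge0$. If $x_{ij}\cdot v_{ij}>0$ there, the pair moves out of range at once and exerts no force. So forward uniqueness can fail only when a pair is at distance $1$ with zero radial velocity. We do not claim uniqueness at such instants. We prove that a solution continues through them and that all solutions converge.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Everything up to and including the proof of~\eqref{eq:practical} applies to both~\eqref{eq:designI} and~\eqref{eq:designII}.

\subsection{Coordinate transformation}

Since $\omega_i^i=k^2\Psi(\eta_i)$ and $D\Psi$ is invertible, the torque in~\eqref{eq:feedback} gives
\begin{equation}\label{eq:eta}
\dot\eta_i=k^2\big(X(\eta_i)-f_i^i/k\big).
\end{equation}
Define $\delta_i=R_i\eta_i/k$ and $p_i=v_i-\delta_i$. By~\eqref{eq:X} and~\eqref{eq:eta},
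\[
\begin{aligned}
\dot\delta_i&=\tfrac1kR_i\big(k^2\Psi(\eta_i)\times\eta_i+\dot\eta_i\big)\\
&=-k\mu(\eta_i)R_ie_3-f_i=\dot v_i-g-f_i .
\end{aligned}
\]
Therefore, along every solution,
\begin{equation}\label{eq:reduced}
\dot x_i=v_i=p_i+\delta_i,\quad \dot p_i=f_i+g,\quad \|\delta_i\|<1/k .
\end{equation}
The bound on $\delta_i$ holds simply because $\eta_i\in\B$. What has to be proved is that $\eta_i$ does not approach the boundary of $\B$, which would make $\omega_i^i$ unbounded. In the time variable $k^2t$, equation~\eqref{eq:eta} takes the form
\begin{equation}\label{eq:inner}
\dot\eta=X(\eta)+d(t),\qquad \eta\in\B,
\end{equation}
with $d=-f_i^i/k$. This system involves neither $k$ nor $n$.

\begin{lemma}\label{lem:inner}
For both~\eqref{eq:designI} and~\eqref{eq:designII}:
\begin{enumerate}
\item[(i)] For all $\bar d\ge0$ and $r_0<1$ there is $r<1$ such that every solution of~\eqref{eq:inner} with $\|\eta(0)\|\le r_0$ and $\|d\|\le\bar d$ satisfies $\|\eta\|\le r$ as long as it is defined.
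\end{enumerate}
For~\eqref{eq:designI}, in addition:
\begin{enumerate}
\item[(ii)] $X(0)=0$ and $DX(0)$ is Hurwitz.
\item[(iii)] For every $r>0$ there is $\bar d>0$ such that every complete solution with $\|d\|\le\bar d$ satisfies $\|\eta(t)\|\le r$ for all large $t$.
\end{enumerate}
\end{lemma}

The proof is in the appendix.

\subsection{Lyapunov function}

To cover Theorem~\ref{thm:bounded} as well, we allow $f_i$ to be formed from $F_M$ with $M\in(0,\infty]$. Here $\sigma_\infty$ is the indicator function of $\{h>0\}$, so that $F_\infty=F$. Call a pair \emph{engaged} if $h(x_{ij})>2/M$. For $M=\infty$ this means that the pair is in range. Let
\[
\alpha=\frac1{8n^4},\quad \beta=\frac{\alpha}{32},\quad
U(x)=\int_0^{\|x\|}\!\sigma_M(1-r^2)\,r\,dr .
\]
For a connected graph $H$ whose edges are engaged, define
\[
B_H=\sum_H\Big(\frac1{h(x_{ij})}-1\Big),\quad
Z=\sum_{i<j}\big(\|x_{ij}\|^2+\|p_{ij}\|^2\big),
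\]
\[
V_H=\sum_{i<j}\Big(\frac{\|p_{ij}\|^2}{2n}+\frac{\alpha}{n}\,x_{ij}\cdot p_{ij}+U(x_{ij})\Big)+\beta B_H .
\]
Only the edges of $H$ carry a barrier, and $V_H$ is continuous when other pairs come into range. Write $\|\delta\|^2=\sum_i\|\delta_i\|^2$.

\begin{lemma}\label{lem:outer}
There are constants $c\in(0,1]$ and $C\ge1$, depending only on $n$, with the following property. Suppose that, on a time interval, $\dot x_i=v_i=p_i+\delta_i$, $\dot p_i=f_i+g$ and $\|\delta_i\|\le\alpha/16$ for all $i$, and that all edges of the connected graph $H$ are engaged. Then on this interval
\begin{equation}\label{eq:sandwich}
c\,(Z+B_H)\le V_H\le C\,(Z+B_H),
\end{equation}
$V_H$ is locally absolutely continuous, and almost everywhere
\begin{equation}\label{eq:Vdot}
\dot V_H\le-c\min\{V_H,1\}+C\|\delta\|^2 .
\end{equation}
\end{lemma}

The proof is in the appendix.

From now on let $k\ge16/\alpha$, and let $k$ be so large that $\nu:=2nC/(ck^2)\le1$. By~\eqref{eq:reduced} the lemma applies and $C\|\delta\|^2\le c\nu/2$. So, while the edges of $H$ are engaged,
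\begin{equation}\label{eq:decrease}
V_H\ge\nu\ \Longrightarrow\ \dot V_H\le-c\nu/2 .
\end{equation}

\subsection{Preservation of links and existence of solutions}\label{sec:existence}

In this subsection $M=\infty$.

\emph{No link is lost.} Consider a solution with $\chi(t_0)\in\cC$ and take $H=\cG(\chi(t_0))$. While the edges of $H$ are in range, \eqref{eq:decrease} gives $V_H(t)\le\max\{V_H(t_0),\nu\}$. By~\eqref{eq:sandwich}, $h(x_{ij})$ then has a positive lower bound on these edges. By continuity there is no first time at which one of them reaches distance $1$. Hence a solution starting in $\cC$ stays in $\cC$. Since $t_0$ is arbitrary, (ii) follows.

\emph{Local existence.} We use the following fact, proved in the appendix.

\begin{lemma}\label{lem:analytic}
Let $\mathcal U\subset\R^q$ be open, and let $\gamma:\mathcal U\to\R^\ell$ and $\Phi:\mathcal U\times\R^\ell\to\R^q$ be real analytic. The solution of $\dot z=\Phi(z,\gamma(z)_+)$, $z(0)=z_0$, agrees on some interval $[0,\varepsilon)$ with a function that is analytic near $t=0$.
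\end{lemma}

Fix any state $\chi_0$. Consider the \emph{frozen} system, in which the sums~\eqref{eq:f} run over the edges of $\cG(\chi_0)$ only. Near $\chi_0$, with each $R_i$ regarded as a point of $\R^9$, it has the form in Lemma~\ref{lem:analytic}. We claim that its solution from $\chi_0$ solves the true closed loop for a short time.

The edges of $\cG(\chi_0)$ stay in range for a short time, so it suffices to show that every other pair has $F=0$. For such a pair, $h(t)=h(x_{ij}(t))$ is analytic on the right of $0$ and $h(0)\le0$. If $h(t)\le0$ for small $t$, then $F=0$. Otherwise $h(t)=bt^m+O(t^{m+1})$ with $b>0$ and $m\ge1$. Since $x_{ij}\cdot v_{ij}=-\dot h/2$,
\[
h^2+h\|v_{ij}\|^2+x_{ij}\cdot v_{ij}=-\tfrac12bm\,t^{m-1}+O(t^m),
\]
which is negative for small $t>0$. Thus $T=0$, and the claim follows.

\emph{Completeness.} Take a maximal solution on $[0,t^*)$ starting in $\cC$. Its edge set is nondecreasing, so the sensor graph equals a fixed graph $H$ on some interval $[t_1,t^*)$. On this interval $V_H$ is bounded. By~\eqref{eq:sandwich} and~\eqref{eq:reduced}, all $v_{ij}$ are bounded, and $h$ is bounded away from zero on all edges. So every $f_i$ is bounded. By Lemma~\ref{lem:inner}(i), each $\eta_i$ stays in a compact subset of $\B$. Thus $\omega_i^i$, $u_i$ and $\tau_i$ are bounded on $[t_1,t^*)$.

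Suppose $t^*<\infty$. Then $\chi(t)$ has a limit $\chi^*$, and $\cG(\chi^*)=H$. Consequently $\dot\chi(t)$ tends to the closed-loop vector field at $\chi^*$. A local solution from $\chi^*$ extends the given one, a contradiction. So $t^*=\infty$. The inputs are continuous in time because $\dot\chi$ is, and therefore they are bounded on $[0,t_1]$ as well. This proves (i).

\subsection{Stability analysis}\label{sec:stability}

Consider a complete solution along which the edges of a connected graph $H$ are engaged at all times. For Theorem~\ref{thm:main}, take $H=\cG(\chi(0))$. Below, $C_1,C_2,C_3$ depend only on $n$.

By~\eqref{eq:decrease}, $V_H\le\nu$ after a finite time. By~\eqref{eq:sandwich},
\[
\begin{aligned}
\sum_{i<j}\big(\|x_{ij}\|^2+\|v_{ij}\|^2\big)&\le2Z+2n\|\delta\|^2\\
&\le2V_H/c+2n\|\delta\|^2 .
\end{aligned}
\]
When $V_H\le\nu$ the right side is at most $C_1/k^2$, which proves~\eqref{eq:practical}.

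Increase $k$ so that $C_1/k^2\le1/2$. Directly from~\eqref{eq:F},
\begin{equation}\label{eq:T3}
\|x\|^2+\|v\|^2\le\tfrac12\ \Longrightarrow\ T(x,v)\le3 .
\end{equation}
Hence, whenever $V_H\le\nu$,
\begin{equation}\label{eq:fsmall}
\sum_i\|f_i\|^2\le C_2\big(V_H+\|\delta\|^2\big)\le C_3/k^2 .
\end{equation}

We now use~\eqref{eq:designI}. By Lemma~\ref{lem:inner}(ii) there are $P=P^\top>0$ and $r\in(0,1)$ such that
\[
2\eta^\top PX(\eta)\le-\tfrac32\|\eta\|^2\qquad\text{for }\|\eta\|\le r .
\]
Let $\bar d$ be the number that Lemma~\ref{lem:inner}(iii) associates with $r$. Increase $k$ so that $\sqrt{C_3}/k^2\le\bar d$. By~\eqref{eq:fsmall}, $\|f_i^i/k\|\le\bar d$ for large $t$. So after a finite time the solution remains in
\[
\mathcal O=\{V_H\le\nu,\ \|\eta_i\|\le r\ \text{for all } i\}.
\]

In $\mathcal O$, equation~\eqref{eq:eta} and Young's inequality give
\[
\frac{d}{dt}\,\eta_i^\top P\eta_i\le-k^2\|\eta_i\|^2+2\|P\|^2\|f_i\|^2 .
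\]
Let $L=V_H+k^{-3}\sum_i\eta_i^\top P\eta_i$. We have $\sum_i\|\eta_i\|^2=k^2\|\delta\|^2$, and so $L\le V_H+\|P\|\|\delta\|^2/k$. By~\eqref{eq:Vdot} and~\eqref{eq:fsmall},
\[
\dot L\le-cV_H-(k-C)\|\delta\|^2+\frac{2C_2\|P\|^2}{k^3}\big(V_H+\|\delta\|^2\big).
\]
For all $k$ above a threshold depending only on $n$, this yields $\dot L\le-\frac c2L$ in $\mathcal O$. Let $k^\star$ be the largest of the thresholds imposed on $k$.

In $\mathcal O$ we have $\|x_{ij}\|^2\le1/2$, so $B_H\le2Z$. Also, $\Psi$ is bi-Lipschitz on $\{\|\eta\|\le r\}$ and $\omega^\star=k^2\Psi(0)$. Hence $L$ is bounded above and below on $\mathcal O$ by positive multiples of $E^2$. This proves (iii). Finally, take $H$ to be the complete graph. Then $\mathcal O$ contains $\{E\le\varepsilon\}$ for some $\varepsilon>0$, so $\{E=0\}$ is exponentially stable. \qed

\section{Proofs of Theorems \ref{thm:di}--\ref{thm:bounded}}\label{sec:others}

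\emph{Theorem~\ref{thm:di}.} Apply Lemma~\ref{lem:outer} with $\delta_i=0$, $p_i=v_i$, $g=0$ and $M=\infty$. It gives $\dot V_H\le-c\min\{V_H,1\}$. The arguments of Section~\ref{sec:existence}, without the variables $R_i$ and $\eta_i$, give preservation of links, existence and completeness. With $H$ the initial graph, $V_H$ falls below $1$ in finite time and then decays exponentially. By~\eqref{eq:sandwich}, $V_H$ is comparable to $Z$ when $Z$ is small, which gives exponential stability. \qed

\emph{Theorem~\ref{thm:positive}.} The thrusts are nonnegative because $\mu\ge0$. All other claims were proved in Section~\ref{sec:proof}, which uses only part (i) of Lemma~\ref{lem:inner} before~\eqref{eq:practical} is established. In the application of Lemma~\ref{lem:analytic}, the third components of the $\eta_i$ are included in $\gamma$. \qed

\emph{Theorem~\ref{thm:bounded}.} The feedback is locally Lipschitz because $F_M$ is. Cover $K$ by finitely many compact sets $K_l$, each with a connected graph $H_l$ whose edges are in range throughout $K_l$. Choose $V_0\ge1$ with $C(Z+B_{H_l})\le V_0$ on $K_l$ for every $l$. This choice does not involve $M$. Take any $M>2(1+V_0/c)$.

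For a solution starting in $K_l$, the edges of $H_l$ are initially engaged. While they remain so, \eqref{eq:decrease} and~\eqref{eq:sandwich} give $Z+B_{H_l}\le V_0/c$. Thus $h\ge(1+V_0/c)^{-1}>2/M$ on these edges, and they stay engaged. The $v_{ij}$ are then bounded uniformly over $K$. So are the $f_i$, since $F_M=0$ for $h\le1/M$. Lemma~\ref{lem:inner}(i) gives uniform bounds on $\omega_i^i$, $u_i$ and $\tau_i$, and hence completeness. Section~\ref{sec:stability}, whose constants do not depend on $M$, gives exponential convergence. \qed

\section{Conclusions}\label{sec:conclusion}

Underactuated rigid bodies with limited sensing range can rendezvous exactly, from every connected initial state, by static feedback of body-frame measurements. The reduction~\eqref{eq:reduced} uses no property of the reference force, so it applies equally to other coordination laws for double integrators that tolerate a small velocity offset.

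Several questions remain. The rigid-body gain depends on $n$, and we do not know whether one static feedback can serve all $n$, as it does for double integrators. With limited range we have obtained exact convergence only with reversible thrust and a residual spin. With nonnegative thrust our convergence is practical. The sensor is isotropic and has the same range for all robots, so restricted fields of view and occlusions are not covered. As in~\cite{RMS}, the model is taken to be exact, collisions are ignored, and the motion of the group as a whole is not controlled.

\appendix

\subsection{Proof of Lemma~\ref{lem:inner}}

\emph{Part (i).} Let $W=-\frac12\log\rho-\theta(\eta)$, where $\theta=\eta_z$ for~\eqref{eq:designI} and $\theta=\eta_x/(2-\eta_z)$ for~\eqref{eq:designII}. In both cases $\theta$ is smooth on the closed ball, and $\nabla W=\eta/\rho-\nabla\theta$. Since $\eta\cdot X=-\mu\eta_z$,
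\[
\nabla W\cdot X=-\mu\eta_z/\rho-\nabla\theta\cdot X .
\]
We show that for some $b>0$, uniformly on $\B$,
\begin{equation}\label{eq:funnel}
\nabla W\cdot X\le-b\rho^{-2}+O(\rho^{-1}).
\end{equation}

For~\eqref{eq:designI}, a direct computation gives
\begin{equation}\label{eq:Xexplicit}
X=\begin{bmatrix}\eta_y\\ \eta_z-\eta_x\\-\eta_y\end{bmatrix}
+\frac{\|\eta\|^2e_3-\eta_z\eta}{\rho^2}-\frac{\eta_z}{\rho}e_3 .
\end{equation}
So $\nabla W\cdot X=-\|\eta\|^2\rho^{-2}+O(\rho^{-1})$. Since $\|\eta\|^2=1-\rho$, this is~\eqref{eq:funnel} with $b=1$.

For~\eqref{eq:designII}, we have $\sqrt{1+\|\xi\|^2}-1=\rho^{-2}+O(\rho^{-1})$. Hence $X=\rho^{-2}Y+O(\rho^{-1})$, where $Y=\eta\times(e_1\times\eta+\frac12e_2)$, and
\[
\nabla W\cdot X=-\rho^{-2}\big[(\eta_z)_+^2+\nabla\theta\cdot Y\big]+O(\rho^{-1}).
\]
On the unit sphere, $Y_x=1-\eta_x^2-\eta_z/2$ and $Y_z=\eta_x(\frac12-\eta_z)$. Using $\eta_x^2\le1-\eta_z^2$ there,
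\[
\nabla\theta\cdot Y=\frac12-\frac{3\eta_x^2}{2(2-\eta_z)^2}\ge\frac{(1-2\eta_z)^2}{2(2-\eta_z)^2}.
\]
The last expression vanishes only at $\eta_z=1/2$, where $(\eta_z)_+^2>0$. So the bracket has a positive minimum $b$ on the sphere. It is Lipschitz on the closed ball, so it is at least $b-O(\rho)$ on $\B$. This gives~\eqref{eq:funnel}.

In both cases, along~\eqref{eq:inner},
\[
\dot W\le-b\rho^{-2}+b'(1+\|d\|)\rho^{-1}
\]
for a constant $b'$. As $\theta$ is bounded, the sublevel sets of $W$ are compact in $\B$, and large $W$ forces small $\rho$. Thus for each $\bar d$ there is $w(\bar d)$ such that $\dot W\le-1$ whenever $W\ge w(\bar d)$ and $\|d\|\le\bar d$. Hence $W(t)\le\max\{W(0),w(\bar d)\}$, which proves (i). It also follows that there is $r_1<1$ such that every complete solution with $\|d\|\le1$ eventually satisfies $\|\eta\|\le r_1$.

\emph{Part (ii).} By~\eqref{eq:Xexplicit}, $X(0)=0$ and
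\[
DX(0)\eta=(\eta_y,\ \eta_z-\eta_x,\ -\eta_y-\eta_z).
\]
The characteristic polynomial is $\lambda^3+\lambda^2+2\lambda+1$, which is Hurwitz.

\emph{Part (iii).} First let $d=0$. Then $\frac{d}{dt}\|\eta\|^2=-2\eta_z^2/\rho\le0$. On a solution with $\eta_z\equiv0$, the norm $\|\eta\|$ is constant, and~\eqref{eq:Xexplicit} gives
\[
\dot\eta_x=\eta_y,\qquad\dot\eta_y=-\eta_x,\qquad\eta_y=\|\eta\|^2/\rho^2 .
\]
So $\eta_y$ is constant, whence $\eta_x=0$ and then $\eta_y=0$. By LaSalle's principle the origin is asymptotically stable and attracts all of $\B$.

The unforced flow $\phi_t$ leaves the compact ball $\{\|\eta\|\le r_1\}$ invariant, and attraction is uniform on it. Choose $t_r$ with $\|\phi_{t_r}\|\le r/2$ on this ball, and let $\Lambda$ be a Lipschitz constant of $X$ there. A complete solution with $\|d\|\le\bar d\le1$ eventually stays in the ball. From then on, Gronwall's inequality gives
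\[
\|\eta(t+t_r)-\phi_{t_r}(\eta(t))\|\le\bar d\,t_re^{\Lambda t_r}.
\]
Choose $\bar d$ so that the right side is at most $r/2$. \qed

\subsection{Proof of Lemma~\ref{lem:outer}}

\emph{Bounds on $V_H$.} We have $0\le U(x)\le\frac12\|x\|^2$, with equality on the right for engaged pairs. This gives the upper bound in~\eqref{eq:sandwich}. For the lower bound, use $\frac12\|p\|^2+\alpha x\cdot p\ge\frac14\|p\|^2-\alpha^2\|x\|^2$, together with~\eqref{eq:poincare} and $\alpha^2n^2\le\frac12$, to get
\[
V_H\ge\frac1{4n}\sum_{i<j}\|p_{ij}\|^2+\frac14\sum_H\|x_{ij}\|^2+\beta B_H .
\]
A second use of~\eqref{eq:poincare} gives~\eqref{eq:sandwich}.

\emph{The derivative.} Since $F_M$ is odd, $\sum_if_i=0$. So for any $w_1,\dots,w_n$,
\[
\frac1n\sum_{i<j}w_{ij}\cdot f_{ij}=\sum_iw_i\cdot f_i=-\sum_{i<j}w_{ij}\cdot F_M(x_{ij},v_{ij}).
\]
The function $U$ is Lipschitz, and $\frac{d}{dt}U(x_{ij})=\sigma_M\,x_{ij}\cdot v_{ij}$ almost everywhere. For a pair in range we drop the indices, write $x,v,\zeta$ for $x_{ij},v_{ij},\delta_{ij}$, and put
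\[
a=x\cdot v,\qquad s=a/h^2,\qquad Q=\|x\|^2+\|v\|^2,
\]
\[
G=a-T\,(x+v)\cdot(v+\alpha x-\zeta).
\]
Since $\frac{d}{dt}(1/h)=2s$, we obtain almost everywhere
\begin{equation}\label{eq:Vexact}
\dot V_H=\sum_{\text{in range}}\!\sigma_MG+2\beta\sum_Hs+\frac\alpha n\sum_{i<j}v_{ij}\cdot p_{ij}.
\end{equation}

\emph{Step 1.} We claim that
\begin{equation}\label{eq:passive}
(1-T)a-T\|v\|^2\le-\tfrac12T\|v\|^2-(1-T)_+|a| .
\end{equation}
If $T\le1$, then $a\le0$ by~\eqref{eq:F}, and the claim holds. It is also clear if $T>1$ and $a\ge0$. Let $T>1$ and $a<0$. We must show $(T-1)|a|\le\frac12T\|v\|^2$. In this case
\[
0<T-1=\|v\|^2/h-|a|/h^2 .
\]
So $|a|<h\|v\|^2$, which suffices when $h\le\frac12$. When $h>\frac12$, we have $\|x\|^2<\frac12$ and $T-1\le2\|v\|^2$. Then
\[
\begin{aligned}
(T-1)|a|&\le\sqrt{T-1}\,\sqrt2\,\|x\|\|v\|^2\\
&\le\sqrt{T-1}\,\|v\|^2\le\tfrac12T\|v\|^2 .
\end{aligned}
\]

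\emph{Step 2.} The quantity $G$ is the left side of~\eqref{eq:passive} plus two terms. The first satisfies
\[
-\alpha T(\|x\|^2+a)\le-\tfrac\alpha2T\|x\|^2+\tfrac\alpha2T\|v\|^2 .
\]
For the second, note that~\eqref{eq:T3} implies $T\le3+2TQ$ for every pair in range, and that $\|\zeta\|\le\alpha/8$. By Young's inequality,
\[
\begin{aligned}
T(x+v)\cdot\zeta&\le\tfrac\alpha8TQ+\tfrac4\alpha T\|\zeta\|^2\\
&\le\tfrac\alpha4TQ+\tfrac{12}\alpha\|\zeta\|^2 .
\end{aligned}
\]
Adding, and using $\alpha\le1/128$, we get $G\le-A+\frac{12}\alpha\|\zeta\|^2$, where
\[
A=\tfrac14T\|v\|^2+\tfrac\alpha4T\|x\|^2+(1-T)_+|a|\ge0 .
\]

\emph{Step 3.} We claim that
\begin{equation}\label{eq:edge}
A-2\beta s\ge\beta\|x\|^2+\alpha n^2\|v\|^2 .
\end{equation}
Suppose first that $T\ge\frac12$. Then $2s\le4TQ$. Indeed, this is trivial if $s\le0$. If $s>0$, then $T\ge1+s$. For $h\ge\frac12$ we have $2s\le8a\le4Q\le4TQ$, and for $h<\frac12$ we have $Q>\frac12$ and $2s\le2T\le4TQ$. It follows that
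\[
A-2\beta s\ge A-\tfrac\alpha8TQ\ge\tfrac\alpha{16}\|x\|^2+\tfrac1{16}\|v\|^2 .
\]
This implies~\eqref{eq:edge}, because $\alpha n^2\le1/32$.

Suppose now that $T<\frac12$. Then $-s>\frac12+\|v\|^2/h$ and $A\ge\frac12h^2|s|$. So
\[
\begin{aligned}
A-2\beta s&\ge\Big(\frac{h^2}2+2\beta\Big)\Big(\frac12+\frac{\|v\|^2}h\Big)\\
&\ge\beta+\Big(\frac h2+\frac{2\beta}h\Big)\|v\|^2\ge\beta+2\sqrt\beta\,\|v\|^2 .
\end{aligned}
\]
Since $\|x\|<1$ and $2\sqrt\beta=\alpha n^2$, this is~\eqref{eq:edge}.

\emph{Step 4.} We have $v_{ij}\cdot p_{ij}\le\frac32\|v_{ij}\|^2+\frac12\|\delta_{ij}\|^2$. By~\eqref{eq:poincare}, the last term in~\eqref{eq:Vexact} is at most
\[
\tfrac34\alpha n^2\sum_H\|v_{ij}\|^2+\frac{\alpha}{2n}\sum_{i<j}\|\delta_{ij}\|^2 .
\]
On the edges of $H$ we have $\sigma_M=1$, and we use Steps 2 and 3. On the other pairs in range, Step 2 gives $\sigma_MG\le\frac{12}\alpha\|\zeta\|^2$. Put $S=\sum_HQ$. Since $\alpha n^2/4\ge\beta$ and $\sum_{i<j}\|\delta_{ij}\|^2\le n\|\delta\|^2$, we arrive at
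\[
\dot V_H\le-\beta S+\frac{13n}\alpha\|\delta\|^2 .
\]
If $S\le\frac12$, then $B_H\le2S$. In that case~\eqref{eq:sandwich} and~\eqref{eq:poincare} give $V_H\le C'(S+\|\delta\|^2)$, with $C'\ge2$ depending only on $n$. If $S>\frac12$, then $1\le C'S$. In either case $\min\{V_H,1\}\le C'(S+\|\delta\|^2)$. Decreasing $c$ and increasing $C$ if necessary, we obtain~\eqref{eq:Vdot}. \qed

\subsection{Proof of Lemma~\ref{lem:analytic}}

The right side of the equation is locally Lipschitz, so the solution $z$ is unique. All estimates below are for $t\downarrow0$. Call a function \emph{right-analytic} if it agrees on some $[0,\varepsilon)$ with a function analytic near $0$. A scalar right-analytic function has constant sign for small $t>0$, so its positive part is right-analytic. By induction, the Picard iterates
\[
z^0=z_0,\qquad z^{m+1}(t)=z_0+\int_0^t\Phi\big(z^m,\gamma(z^m)_+\big)
\]
are right-analytic and satisfy $z^m-z=O(t^{m+1})$.

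Let $I_m$ be the set of indices $l$ with $\gamma_l(z^m(t))>0$ for small $t>0$. Some set $I$ equals $I_m$ for infinitely many $m$, and we consider only these $m$. Let $\Phi_I$ be the analytic vector field obtained by replacing $(\gamma_l)_+$ with $\gamma_l$ for $l\in I$, and with $0$ otherwise. Let $\hat z$ be its integral curve through $z_0$, which is analytic. Then
\[
\dot z=\Phi_I(z^m)+O(t^{m+1})=\Phi_I(z)+O(t^{m+1}).
\]
By Gronwall's inequality $z-\hat z=O(t^{m+2})$, and so $\hat z-z^m=O(t^{m+1})$.

For $l\in I$ this gives $\gamma_l(\hat z)\ge-O(t^{m+1})$ for arbitrarily large $m$. Since $\gamma_l(\hat z)$ is analytic, it is nonnegative for small $t\ge0$. In the same way $\gamma_l(\hat z)\le0$ for $l\notin I$. Thus $\hat z$ solves the original equation for small $t\ge0$, and $z=\hat z$ there by uniqueness. \qed

\begin{thebibliography}{99}
\bibitem{RMS} A. Roza, M. Maggiore, and L. Scardovi, ``Local and distributed rendezvous of underactuated rigid bodies,'' arXiv:1509.07022, 2015.
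\bibitem{Ando} H. Ando, Y. Oasa, I. Suzuki, and M. Yamashita, ``Distributed memoryless point convergence algorithm for mobile robots with limited visibility,'' \emph{IEEE Trans. Robot. Autom.}, vol. 15, 1999.
\bibitem{LMA} J. Lin, A. S. Morse, and B. D. O. Anderson, ``The multi-agent rendezvous problem,'' in \emph{Proc. IEEE Conf. Decision and Control}, 2003.
\bibitem{LFM} Z. Lin, B. Francis, and M. Maggiore, ``State agreement for continuous-time coupled nonlinear systems,'' \emph{SIAM J. Control Optim.}, vol. 46, 2007.
\bibitem{JE} M. Ji and M. Egerstedt, ``Distributed coordination control of multiagent systems while preserving connectedness,'' \emph{IEEE Trans. Robot.}, vol. 23, 2007.
\bibitem{ZEP} M. M. Zavlanos, M. B. Egerstedt, and G. J. Pappas, ``Graph-theoretic connectivity control of mobile robot networks,'' \emph{Proc. IEEE}, vol. 99, 2011.
\bibitem{ZJP} M. M. Zavlanos, A. Jadbabaie, and G. J. Pappas, ``Flocking while preserving network connectivity,'' in \emph{Proc. IEEE Conf. Decision and Control}, 2007.
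\bibitem{SWC} H. Su, X. Wang, and G. Chen, ``Rendezvous of multiple mobile agents with preserved network connectivity,'' \emph{Syst. Control Lett.}, vol. 59, 2010.
\bibitem{DH} Y. Dong and J. Huang, ``A leader-following rendezvous problem of double integrator multi-agent systems,'' \emph{Automatica}, vol. 49, 2013.
\bibitem{YCS} Y. Yang, D. Constantinescu, and Y. Shi, ``Connectivity-preserving consensus of multi-agent systems with bounded actuation,'' arXiv:1803.09309, 2018.
\bibitem{AT} A. Abdessameud and A. Tayebi, ``Formation control of VTOL unmanned aerial vehicles with communication delays,'' \emph{Automatica}, vol. 47, 2011.
\bibitem{Lee} D. Lee, ``Distributed backstepping control of multiple thrust-propelled vehicles on a balanced graph,'' \emph{Automatica}, vol. 48, 2012.
\bibitem{RLSM} E. Restrepo, A. Lor\'ia, I. Sarras, and J. Marzat, ``Robust consensus of high-order systems under output constraints: Application to rendezvous of underactuated UAVs,'' \emph{IEEE Trans. Autom. Control}, vol. 68, 2023.
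\bibitem{RMSuni} A. Roza, M. Maggiore, and L. Scardovi, ``A smooth distributed feedback for global rendezvous of unicycles,'' arXiv:1605.07982, 2016.
\bibitem{CCMP} J. A. Carrillo, Y.-P. Choi, P. B. Mucha, and J. Peszek, ``Sharp conditions to avoid collisions in singular Cucker--Smale interactions,'' arXiv:1609.03447, 2016.
\bibitem{IRS} A. Ilchmann, E. P. Ryan, and C. J. Sangwin, ``Tracking with prescribed transient behaviour,'' \emph{ESAIM Control Optim. Calc. Var.}, vol. 7, 2002.
\bibitem{MS} P. Morin and C. Samson, ``Practical stabilization of driftless systems on Lie groups: The transverse function approach,'' \emph{IEEE Trans. Autom. Control}, vol. 48, 2003.
\bibitem{Sus} H. J. Sussmann, ``Bounds on the number of switchings for trajectories of piecewise analytic vector fields,'' \emph{J. Differential Equations}, vol. 43, 1982.
\bibitem{PS} J.-S. Pang and J. Shen, ``Strongly regular differential variational systems,'' \emph{IEEE Trans. Autom. Control}, vol. 52, 2007.
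\end{thebibliography}
\end{document}
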